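\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Real}{\mathbb R}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\cR}{\mathcal R}
\numberwithin{equation}{section}

\begin{document}
\title[The Weyl tensor at infinity]
{The Weyl tensor at infinity of a Ricci-flat end: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Yin showed that a Ricci-flat ALE end of dimension $m\geq4$ has Bianchi
coordinates in which the leading correction to the flat metric is of order
$\abs{x}^{-m}$ and is given by a Weyl tensor, unique up to $O(m)$. We give a short
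proof. It uses one change of coordinates, found from the moments of a
divergence-free tensor on $\Real^m$. A single algebraic identity yields both the
existence and the uniqueness of the Weyl tensor.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be an end of a Riemannian manifold $(M^m,g)$, $m\geq4$, and assume:
\begin{enumerate}
\item $Ric(g)=0$ on $\Omega$;
\item there are $o\in M$ and $c>0$ with $Vol(B(o,t)\cap\Omega)\geq ct^m$ for all
large $t$;
\item $\abs{Rm}\in L^{m/2}(\Omega)$.
\end{enumerate}
Our starting point, like that of \cite{WY}, is the theorem of Bando, Kasue and
Nakajima \cite[(1.5) and (1.8)]{BKN}. We quote it for one end, as in \cite{WY}.

\begin{thm}[Bando--Kasue--Nakajima]\label{thm:bkn}
Under (1)--(3), there are a compact set $K_0\subset M$, a finite group
$G\subset O(m)$ acting freely on $\Real^m\setminus\set0$, and a covering map
$\pi:\set{\abs x>R_0}\to\Omega\setminus K_0$ with deck group $G$, such that for
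every multi-index $\alpha$ and all large $\abs x$,
\[
\abs{\partial^\alpha\big((\pi^*g)_{ij}-\delta_{ij}\big)}
\leq C_\alpha\abs x^{1-m-\abs\alpha}.
\]
\end{thm}

For nontrivial $G$, the order of decay was raised from $m-1$ to $m$ by Cheeger and
Tian \cite{CT} and Kr\"oncke and Szab\'o \cite{KS}. Chen \cite{Chen} expanded the
metric to all orders in harmonic coordinates, and Biquard and Hein \cite{BH}
classified the possible leading terms when $m=4$. Wang and Yin \cite{WY} then
identified the leading term for all $m\geq4$ and all $G$. Their method has since
been adapted to scalar-flat four-manifolds by You \cite{You}, and their result has
been applied to Einstein orbifolds by Yao \cite{Yao}.

\subsection{The main results}

We write $r=\abs x$ and sum over repeated indices. The flat metric is $\delta$ and
its Laplacian is $\triangle$.

\begin{defn}
We write $f=O(r^{-\beta})$ if $f$ is smooth for large $r$ and satisfies
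$\abs{\partial^\alpha f}\leq C_\alpha r^{-\beta-\abs\alpha}$ there for every
$\alpha$. A \emph{Weyl tensor} is a totally traceless algebraic curvature tensor
on $\Real^m$. For a symmetric $2$-tensor $h$ and a Weyl tensor $W$, put
\[
(Bh)_i=\partial_jh_{ij}-\tfrac12\partial_ih_{jj},\qquad
h^W_{ij}=W_{iklj}\frac{x_kx_l}{r^{m+2}} .
\]
\end{defn}

The purpose of this paper is a simpler proof of the two main theorems of
\cite{WY}. Neither assumes that $G$ is nontrivial.

\begin{thm}[Wang--Yin]\label{thm:main1}
Under (1)--(3), there are a compact set $K\subset M$ and a diffeomorphism $\Psi$
from the universal cover of $\Omega\setminus K$ onto some $\set{r>R}$, under which
the deck group acts as $G$, with the following properties.

(I) The coordinates $\Psi$ are Bianchi, that is, $Bg=0$. Equivalently,
$\Psi^{-1}$ is a harmonic map from $\delta$ to $g$.

(II) For some Weyl tensor $W$,
\begin{equation}\label{eqn:expansion}
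g_{ij}=\delta_{ij}+W_{iklj}\frac{x_kx_l}{r^{m+2}}+O(r^{-m-1}).
\end{equation}
\end{thm}

\begin{thm}[Wang--Yin]\label{thm:main2}
Let $x$ and $y$ be coordinate systems at infinity on the universal cover of the
end, not necessarily Bianchi, in which \eqref{eqn:expansion} holds with Weyl
tensors $W$ and $\tilde W$ respectively. Then for some $A\in O(m)$,
\[
W_{ijkl}=\tilde W_{abcd}A_{ai}A_{bj}A_{ck}A_{dl}.
\]
Moreover, $\abs{y-Ax-c}\leq C\abs x^{-m}$ near infinity for some $c\in\Real^m$.
\end{thm}

The last estimate appears in \cite{WY} with exponent $-m+\varepsilon$. It is used
there to show that the renormalized volume is well defined. We do not revisit that
application.

\subsection{Idea of the proofs}

The argument in \cite{WY} changes coordinates four times. Twice, it expands the
metric, decomposes a space of $3$- or $4$-tensors to find the kernel of the Bianchi
condition, removes the gauge part, and solves a harmonic map equation.

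We instead cut off $h=g-\delta$ and regard it as a tensor on all of $\Real^m$. Up
to a linear gauge term and a reversal of the trace, $h$ is then the Newtonian
potential of a rapidly decaying tensor $T$, a multiple of its linearized Einstein
tensor. The point of the cutoff is that $T$ is divergence-free \emph{everywhere}.
Hence its moments $Q^p(\xi)=\int(\xi\cdot y)^p\,T(y)\,dy$ satisfy
\[
Q^p_{ij}(\xi)\,\xi_j=0 .
\]
This is the relation that the Gauss lemma imposes on the Taylor coefficients of a
metric in normal coordinates, and it has the same consequences: $Q^0$ and $Q^1$
vanish, and $Q^2$ is given by a curvature tensor. Thus the terms of order $r^{2-m}$
and $r^{1-m}$ never appear. The Ricci part of the curvature tensor contributes a
gauge term, and the Weyl part gives $W$. One contraction argument then turns the
linear gauge into an exact one. The identity that determines $Q^p$ also expresses
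$W$ as a limit of the rescaled curvature of $g$, which proves uniqueness.

Several ingredients are borrowed. Expanding the metric in moments of a conserved
stress tensor is standard in general relativity \cite{Thorne}. There it is also
known that the quadrupole moment has the symmetries of a curvature tensor and that
its traces decouple in vacuum \cite{Dixon,Harte}. The harmonic map formulation of
the gauge and the comparison with normal coordinates are in \cite{WY}, and the
removal of harmonic gauge terms is in \cite{BH,WY}. Lemma \ref{lem:poisson} is of a
classical type \cite{Meyers}, as is our comparison of two charts \cite{Bartnik}.
We prove what we need of all these. Beyond Theorem \ref{thm:bkn}, we use only
textbook Riemannian geometry, potential theory and interior elliptic estimates
\cite{GT}.

Section \ref{sec:alg} contains the algebraic identity, Section \ref{sec:analysis}
the analysis, and Section \ref{sec:infinity} the proofs of the two theorems.

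\section{An algebraic identity}\label{sec:alg}

\subsection{Notation}

For a symmetric $2$-tensor $h$ and a vector field $X$, set
\begin{gather*}
\bar h=h-\tfrac12h_{aa}\,\delta,\qquad (LX)_{ij}=\partial_iX_j+\partial_jX_i,\\
\cR(h)_{iklj}=\partial_k\partial_lh_{ij}+\partial_i\partial_jh_{kl}
-\partial_i\partial_lh_{kj}-\partial_k\partial_jh_{il}.
\end{gather*}
The map $h\mapsto\bar h$ is invertible and fixes traceless tensors. The tensor
$\cR(h)$ has the symmetries of a curvature tensor, and
\[
(Bh)_i=\partial_j\bar h_{ij},\qquad BLX=\triangle X,\qquad
\cR(h)_{ikkj}=(\triangle h-LBh)_{ij}.
\]
With the convention $Ric_{ij}=g^{kl}Rm_{iklj}$, if $g=\delta+h$ and
$h=O(r^{-\tau})$ for some $\tau>0$, then
\begin{equation}\label{eqn:curv}
Rm=-\tfrac12\cR(h)+O(r^{-2\tau-2}),\qquad
Ric=-\tfrac12(\triangle h-LBh)+O(r^{-2\tau-2}).
\end{equation}

\subsection{Tensors that annihilate the radial direction}

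The following is a linearized form of the Jacobi equation along rays.

\begin{lem}\label{lem:radial}
Let $q$ be a smooth symmetric $2$-tensor on $\Real^m\setminus\set0$ whose
components are homogeneous of degree $p\in\Real$. If $q_{ij}x_j=0$, then
\[
\cR(q)_{iklj}\,x_kx_l=p(p+1)\,q_{ij}.
\]
\end{lem}

\begin{proof}
Differentiating $x_kq_{kj}=0$ once and twice gives
\[
x_k\partial_iq_{kj}=-q_{ij},\qquad
x_k\partial_i\partial_lq_{kj}=-\partial_lq_{ij}-\partial_iq_{lj}.
\]
The second equation and Euler's relation
$x_k\partial_k\partial_lq=(p-1)\partial_lq$ give
\[
x_k\cR(q)_{iklj}=p\,(\partial_lq_{ij}-\partial_jq_{il}).
\]
Multiply by $x_l$, and use $x_l\partial_lq=pq$ and the first equation.
\end{proof}

\section{Bianchi coordinates at infinity}\label{sec:analysis}

\subsection{The Poisson equation}

Let $\Phi=-\big((m-2)\omega\big)^{-1}r^{2-m}$ be the fundamental solution of
$\triangle$, where $\omega$ is the area of the unit sphere.

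\begin{lem}\label{lem:poisson}
Let $\beta>2$ be a non-integer, and let $f$ be a bounded measurable function on
$\Real^m$ with $\abs f\leq Nr^{-\beta}$. Set
\[
P_\beta f=\Phi*f-\sum_{0\leq p<\beta-m}\frac{(-1)^p}{p!}\,Q^p(\partial)\Phi,
\qquad Q^p(\xi)=\int_{\Real^m}(\xi\cdot y)^pf(y)\,dy .
\]
On $\Real^m\setminus\set0$, the function $P_\beta f$ is $C^1$, solves
$\triangle P_\beta f=f$ weakly, and satisfies
\[
\abs{P_\beta f}+r\abs{DP_\beta f}\leq C(m,\beta)\,Nr^{2-\beta}.
\]
If in addition $f=O(r^{-\beta})$, then $P_\beta f=O(r^{2-\beta})$.
\end{lem}

\begin{proof}
The potential $\Phi*f$ is a $C^1$ weak solution, and the other terms are harmonic
away from $0$. Let $n\geq0$ be the number of those terms, so that $n>\beta-m$. The
kernel of $P_\beta$ is the Taylor remainder
\[
H(x,y)=\Phi(x-y)-\sum_{0\leq p<n}\frac{1}{p!}(-y\cdot\partial_x)^p\Phi(x),
\]
which is homogeneous of degree $2-m$ in $(x,y)$. By scaling and rotation, the
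estimate follows once we know that
\[
\int_{\Real^m}\big(\abs{H}+\abs{D_xH}\big)\abs y^{-\beta}\,dy<\infty
\qquad\text{for }\abs x=1 .
\]
Near $y=0$ the integrand is at most $C\abs y^{n-\beta}$, and near $y=x$ it is at
most $C\abs{x-y}^{1-m}$. For large $y$ it is at most
$C\abs y^{2-m-\beta}+C\sum_{p<n}\abs y^{p-\beta}$. Each bound is integrable on its
region. The last assertion follows from the interior Schauder estimates on rescaled
annuli.
\end{proof}

\subsection{From a linear gauge to an exact one}

Suppose that $\varphi$ is a local diffeomorphism and $g'=\varphi^*g$. The
Christoffel symbols $\Gamma$ of $g$ and $\Gamma'$ of $g'$ are related by
\begin{equation}\label{eqn:law}
\partial_a\partial_b\varphi_i
+\Gamma^i_{jk}(\varphi)\,\partial_a\varphi_j\,\partial_b\varphi_k
={\Gamma'}^c_{ab}\,\partial_c\varphi_i .
\end{equation}
For any metric we have $\Gamma^i_{aa}=g^{il}(Bg)_l$. So the trace of
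\eqref{eqn:law} over $a,b$ shows that $B(\varphi^*g)=0$ if and only if
\begin{equation}\label{eqn:hm}
\triangle\varphi_i
+\Gamma^i_{jk}(\varphi)\,\partial_a\varphi_j\,\partial_a\varphi_k=0,
\end{equation}
which is the harmonic map equation from $\delta$ to $g$.

\begin{prop}\label{prop:gauge}
Let $\tau>1$ with $2\tau\notin\mathbb Z$, and let $g=\delta+h$ with
$h=O(r^{-\tau})$. Suppose that $Y=O(r^{1-\tau})$ is a vector field with
$B(h+LY)=0$ near infinity. Then there is a diffeomorphism $\varphi$ of $\Real^m$
such that, near infinity,
\[
B(\varphi^*g)=0,\qquad \varphi^*g=\delta+h+LY+O(r^{-2\tau}).
\]
If $h$ and $Y$ are invariant under a group $G\subset O(m)$, then $\varphi$ commutes
with $G$.
\end{prop}

\begin{proof}
{\bf Step 1: existence.} Write $\varphi=x+w$. Since $\triangle Y=-Bh$, equation
\eqref{eqn:hm} reads $\triangle(w-Y)=F[w]$, where
\[
F[w]_i=(Bh)_i-\Gamma^i_{jk}(x+w)\,(\delta_{ja}+\partial_aw_j)
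(\delta_{ka}+\partial_aw_k).
\]
We work in the Banach space of $C^1$ vector fields on $\set{r\geq R}$ with finite
norm
\[
\norm w=\sup_{r\geq R}\big(r^{\tau-1}\abs w+r^\tau\abs{Dw}\big).
\]
Fix $\Lambda$ with $\norm Y\leq\Lambda-1$ for all large $R$, and let
$\mathcal B=\set{\norm w\leq\Lambda}$. Constants below do not depend on $R$. For
large $R$, each $w\in\mathcal B$ has $\abs w\leq r/2$ and $\abs{Dw}\leq1$. Now
\[
\Gamma=O(r^{-\tau-1}),\qquad
F[0]_i=(\delta_{il}-g^{il})(Bh)_l=O(r^{-2\tau-1}).
\]
For $w,w'\in\mathcal B$, the mean value theorem therefore gives
\[
\abs{F[w]-F[w']}\leq Cr^{-2\tau-1}\norm{w-w'},\qquad
\abs{F[w]}\leq Cr^{-2\tau-1}.
\]
Extend $F[w]$ by zero to $\Real^m$ and put $P=P_{2\tau+1}$. By Lemma
\ref{lem:poisson},
\[
\norm{PF[w]-PF[w']}\leq CR^{-\tau}\norm{w-w'},\qquad
\norm{PF[w]}\leq CR^{-\tau}.
\]
For large $R$, the map $w\mapsto Y+PF[w]$ is thus a contraction of $\mathcal B$.
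Its fixed point is $w=Y+u$, where $\triangle u=F[w]$ and
$\abs u\leq Cr^{1-2\tau}$. The map preserves the closed set of $G$-invariant
fields, which contains $0$, so $w$ is $G$-invariant.

{\bf Step 2: derivatives.} Elliptic regularity makes $w$ smooth on $\set{r>R}$.
Say that $f\in O_s(r^{-\beta})$ if the functions $\rho^\beta f(\rho\,\cdot)$, for
large $\rho$, are bounded in $C^s(\set{1\leq r\leq2})$. The pointwise bounds on $u$
and $\triangle u$ give $u\in O_{3/2}(r^{1-2\tau})$ by the interior $C^{1,1/2}$
estimate. Suppose that $u\in O_{s+1}(r^{1-2\tau})$ for some
$s\in\set{\frac12,\frac32,\dots}$. Then $w\in O_{s+1}(r^{1-\tau})$, so each term in
\[
F[w]_i=F[0]_i-w_l\int_0^1(\partial_l\Gamma^i_{aa})(x+tw)\,dt
-\Gamma^i_{jk}(x+w)\big(2\partial_kw_j+\partial_aw_j\,\partial_aw_k\big)
\]
lies in $O_s(r^{-2\tau-1})$. The Schauder estimate gives
$u\in O_{s+2}(r^{1-2\tau})$. By induction $u=O(r^{1-2\tau})$, and hence
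$w=O(r^{1-\tau})$.

{\bf Step 3: the new metric.} Take a smooth radial cutoff $\chi$ that vanishes for
$r\leq3/2$ and equals $1$ for $r\geq2$. The derivative of $\chi(x/R)w$ is at most
$CR^{-\tau}\leq1/2$ if $R$ was chosen large. So $\varphi=x+\chi(x/R)w$ is a
diffeomorphism of $\Real^m$ commuting with $G$. For $r>2R$ it solves
\eqref{eqn:hm}, and
\[
\varphi^*g=(I+Dw)^{T}\big(\delta+h(x+w)\big)(I+Dw)=\delta+h+Lw+O(r^{-2\tau}).
\]
Finally, $Lw-LY=Lu=O(r^{-2\tau})$.
\end{proof}

\section{Coordinates at infinity of a Ricci-flat end}\label{sec:infinity}

\subsection{Proof of Theorem \ref{thm:main1}}

Set $\tau=\frac m2+\frac34$. Since $m\geq4$,
\[
1<\tau<m-1,\qquad 2\tau=m+\tfrac32 .
\]
In the chart of Theorem \ref{thm:bkn} we have $g=\delta+h$, where $h=O(r^{-\tau})$
is $G$-invariant. Multiply $h$ by a radial cutoff equal to $1$ near infinity, so
that it becomes a smooth tensor on all of $\Real^m$. By \eqref{eqn:curv},
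Ricci-flatness gives
\begin{equation}\label{eqn:linric}
\triangle h-LBh=O(r^{-2\tau-2})=O(r^{-m-7/2}).
\end{equation}
This is our only use of the Einstein equation.

{\bf Step 1: a linear gauge on $\Real^m$.} Let $X=\Phi*Bh$, which is smooth on
$\Real^m$. Since $2<\tau+1<m$, we have $X=P_{\tau+1}Bh=O(r^{1-\tau})$. The tensor
$\gamma=h-LX=O(r^{-\tau})$ satisfies
\[
B\gamma=0,\qquad \triangle\gamma=\triangle h-LBh\qquad\text{on }\Real^m .
\]
Hence $T=\triangle\bar\gamma$ is smooth and symmetric, $T=O(r^{-m-7/2})$ by
\eqref{eqn:linric}, and
\[
\partial_jT_{ij}=\triangle(B\gamma)_i=0\qquad\text{on }\Real^m .
\]
The difference $\bar\gamma-\Phi*T$ is harmonic on $\Real^m$ and tends to zero at
infinity, so it vanishes. Lemma \ref{lem:poisson}, with $\beta=m+\frac72$, now
gives
\begin{equation}\label{eqn:multipole}
\bar\gamma=Q^0\Phi-Q^1(\partial)\Phi+\tfrac12Q^2(\partial)\Phi+O(r^{-m-1}),
\qquad Q^p_{ij}(\xi)=\int_{\Real^m}(\xi\cdot y)^p\,T_{ij}\,dy .
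\end{equation}
Here the term with $p=3$, which is homogeneous of degree $-m-1$, has been absorbed
into the error.

{\bf Step 2: the moments.} For $p\leq2$, the decay of $T$ allows us to integrate by
parts:
\[
(p+1)\,Q^p_{ij}(\xi)\,\xi_j
=\int_{\Real^m}T_{ij}\,\partial_{y_j}(\xi\cdot y)^{p+1}\,dy=0 .
\]
For $p=0$ this says that $Q^0=0$. For $p=1,2$, apply Lemma \ref{lem:radial} in the
variable $\xi$. Since $Q^1$ is linear, $\cR(Q^1)=0$, and so $Q^1=0$. Since $Q^2$ is
quadratic, $J=\frac1{12}\cR(Q^2)$ is a constant curvature-type tensor, and
$\frac12Q^2_{ij}(\xi)=J_{iklj}\xi_k\xi_l$. Thus \eqref{eqn:multipole} becomes
\begin{equation}\label{eqn:J}
\bar\gamma_{ij}=J_{iklj}\,\partial_k\partial_l\Phi+O(r^{-m-1}).
\end{equation}

{\bf Step 3: the Ricci part is a gauge term.} Take the usual decomposition
\[
J_{iklj}=V_{iklj}+S_{ij}\delta_{kl}+S_{kl}\delta_{ij}
-S_{il}\delta_{kj}-S_{kj}\delta_{il},
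\]
with $V$ a Weyl tensor and $S$ symmetric. The vector field
$Z_i=S_{il}\partial_l\Phi=O(r^{1-m})$ is harmonic away from $0$. There we have
$\triangle\Phi=0$ and
$\partial_k\partial_l\Phi=\omega^{-1}(\delta_{kl}r^{-m}-mx_kx_lr^{-m-2})$, so
\[
J_{iklj}\,\partial_k\partial_l\Phi
=V_{iklj}\,\partial_k\partial_l\Phi+\delta_{ij}\,\partial_kZ_k-(LZ)_{ij}
=h^W_{ij}-(\overline{LZ})_{ij},\qquad W=-\frac m\omega V .
\]
As $h^W$ is traceless, \eqref{eqn:J} yields $\gamma+LZ=h^W+O(r^{-m-1})$. Therefore
$Y=Z-X=O(r^{1-\tau})$ satisfies, near infinity,
\[
h+LY=h^W+O(r^{-m-1}),\qquad B(h+LY)=B\gamma+\triangle Z=0 .
\]
Each step commutes with $O(m)$, so $Y$ is $G$-invariant.

{\bf Step 4: the coordinates.} Since $2\tau>m+1$, Proposition \ref{prop:gauge}
provides a diffeomorphism $\varphi$ of $\Real^m$, commuting with $G$, such that
\[
B(\varphi^*g)=0,\qquad \varphi^*g=\delta+h^W+O(r^{-m-1})
\]
on $\set{r>R}$ for large $R$. The set $\varphi(\set{r>R})$ is $G$-invariant and has
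compact complement, so its image under $\pi$ is $\Omega\setminus K$ for some
compact $K$. The covering $\pi\circ\varphi:\set{r>R}\to\Omega\setminus K$ has deck
group $G$ and is universal, because its domain is simply connected. This defines
$\Psi$. The equivalence in (I) was shown in \eqref{eqn:hm}. \qed

\subsection{Proof of Theorem \ref{thm:main2}}

We first read off $W$ from the curvature.

\begin{cor}\label{cor:limit}
If \eqref{eqn:expansion} holds, then $Rm=O(r^{-m-2})$ and, uniformly in the unit
vector $\theta$,
\[
\lim_{r\to\infty}r^{m+2}\,Rm_{iklj}(r\theta)\,\theta_k\theta_l
=-\frac{m(m-1)}2\,W_{iklj}\,\theta_k\theta_l .
\]
\end{cor}

\begin{proof}
By \eqref{eqn:curv}, $Rm=-\frac12\cR(h^W)+O(r^{-m-3})$. Since $W_{iklj}$ is skew in
$l,j$, we have $h^W_{ij}x_j=0$. Apply Lemma \ref{lem:radial} with $p=-m$.
\end{proof}

Let $g'$ and $g$ be the expressions of the metric in the coordinates $x$ and $y$
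respectively, and let $y=\varphi(x)$ be the transition map, so that
$g'=\varphi^*g$. Both metrics tend to $\delta$. Hence $D\varphi$ and
$D\varphi^{-1}$ are bounded near infinity, and $\abs{\varphi(x)}$ is comparable to
$r=\abs x$. Equation \eqref{eqn:law} then gives
$\abs{D^2\varphi}\leq Cr^{-m-1}$. Integrating twice along rays and great circles,
we find a matrix $A$ and a vector $c$ with
\begin{equation}\label{eqn:affine}
\abs{D\varphi-A}\leq Cr^{-m},\qquad \abs{\varphi-Ax-c}\leq Cr^{1-m}.
\end{equation}
Letting $r\to\infty$ in $g'=\varphi^*g$ shows that $A\in O(m)$.

We have $Rm(g')=\varphi^*Rm(g)$, while $D\varphi\to A$ and
$\varphi(r\theta)/r\to A\theta$. Corollary \ref{cor:limit}, applied in both charts,
gives
\[
W_{iklj}\,\theta_k\theta_l
=\tilde W_{abcd}A_{ai}A_{bk}A_{cl}A_{dj}\,\theta_k\theta_l
\qquad\text{for all }\theta .
\]
An algebraic curvature tensor is determined by its sectional curvatures, so the
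first assertion follows.

For the second, replace $y$ by $A^{-1}(y-c)$. This preserves the form of
\eqref{eqn:expansion}, since a translation changes $h^{\tilde W}$ only by
$O(r^{-m-1})$. Now $A=I$, $c=0$ and $\tilde W=W$, so
$\Gamma-\Gamma'=O(r^{-m-2})$. Inserting this and \eqref{eqn:affine} into
\eqref{eqn:law} gives $\abs{D^2\varphi}\leq Cr^{-m-2}$. Two integrations from
infinity yield $\abs{\varphi-x}\leq Cr^{-m}$. \qed

\end{document}
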